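\documentclass[preprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}

\begin{document}

\title{Area Law Micro-State Entropy at Finite Particle Number\\ from Criticality and Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Attractive bosons on a $d$-sphere of radius $R$ have a critical point with $\sim R^{d-1}$ gapless modes. To obtain an area-law entropy from them, one has so far had to restrict their occupation numbers by hand, and the counting has been exact only at infinite particle number. We remove both restrictions. We complete the model by local, spherically symmetric terms, at most quartic in the same field. We prove that at a finite particle number, polynomial in $R$, its spectrum begins with a narrow band that is separated from all other states by a gap. The logarithm of the number of levels in this band is asymptotically proportional to the area, for every $d\geq2$. The coefficient is the largest that a spherically symmetric two-body repulsion among the gapless modes can give without leaving infinitely many zero-energy states. In three dimensions the entropy is $\sigma R^2+O(R\ln R)$ in units of the critical length, where $e^{-\sigma}+e^{-4\sigma}=1$.
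\end{abstract}

\maketitle

\section{Introduction}

The entropy of a black hole grows like its area \cite{Bek}, and this is the basis of the idea of holography \cite{Hol}. It was proposed in \cite{DG} that the cause is quantum criticality of attractive bosons, so that the same law should be found outside gravity.

Dvali \cite{Area} gave a model of this kind. A bosonic field lives on a $d$-sphere and has a momentum-dependent attraction. A condensate of $N$ quanta closes the gap of one angular momentum level $k$, which contains $M\sim k^{d-1}$ modes. In a double-scaling limit with $N\to\infty$ these modes are free and gapless. Treating each as a qubit gives the entropy $M\ln2$.

This establishes an area law for the number of \emph{modes}. The number of zero-energy \emph{states} in that limit is infinite, since a free gapless boson can be occupied at will. A physical argument for discarding large occupation numbers was given in \cite{Class}, and a prescribed maximal occupation is still used in the prototype models of assisted gaplessness and memory burden \cite{Meta,Recent}. At finite $N$ the closest result is \cite{Burden}. It estimates that, for $N\sim k^{6d-2}$, the $2^M$ qubit states of a related model have mean energies within the unit gap $\hbar^2/2mR^2$. It does not limit the number of other states in or below this window. Finite counts do arise in saturons \cite{Sat}, from a large internal symmetry, and subextensive ground-state entropies occur in fracton models \cite{Fracton}, which are built from qubits on a lattice. Neither ingredient is present for a single field on a sphere.

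In this paper we make the area law a property of the spectrum. We add three local, non-negative terms to the Hamiltonian of \cite{Area} and count its low-lying eigenvalues. Three points about the meaning of the result should be fixed first.

1) By \emph{entropy} we mean the logarithm of the number of eigenvalues in the lowest band, starting from the true ground state. No occupation number is restricted, and any energy threshold inside the gap gives the same answer.

2) As in \cite{Area}, \emph{area} means that of a $(d-1)$-sphere of radius $R$.

3) By \emph{finite particle number} we mean that no Bogoliubov replacement is made. For suitable $N$-independent strengths of two of the new terms, $N\geq Ck^{5d}$ suffices, with an extra factor $\ln k$ for $d=2$. The entropy does not change when $N$ is increased further at criticality.

The new mechanism is that the condensate converts a local repulsion into a Haldane pseudopotential \cite{Hal83} for the gapless modes. For $d=2$ the resulting count is the known one for Laughlin quasiholes \cite{RR}. In higher dimensions zero modes of this type are harder to count \cite{WKD}, and we derive the asymptotics that we need. A different analogy between quasiholes and black hole entropy was noted in \cite{NW}.

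We first describe the model and state the result. We then count the states, evaluate the count for $d=2,3$, and prove the spectral bounds.

\section{Model}

Let $d\geq2$, and normalize the measure on the sphere by $\int1=1$. The field is $\hat\psi=\sum_\alpha Y_\alpha\hat a_\alpha$, with real orthonormal harmonics $Y_\alpha$ and $Y_0=1$. Level $l$ contains $M_l$ harmonics, whose squares sum to $M_l$ at every point. We write $\Pi_l$ for the projector on this level, $\hat\psi_l=\Pi_l\hat\psi$, and $\hat n_l$ for its occupation number.

Choose a critical level $k\geq2$. Our unit of energy is its kinetic energy $\epsilon_*$, and $L_*=\hbar/\sqrt{2m\epsilon_*}$, so that $(R/L_*)^2=k(k+d-1)$. The kinetic operator is $T=-\nabla^2$, with lengths measured in units of $L_*$. Its eigenvalues are
\begin{equation}
t_l=\frac{l(l+d-1)}{k(k+d-1)} .
\end{equation}
The unit gap $\hbar^2/2mR^2$ is of order $k^{-2}$. We put $\tau=t_{2k}$, which lies between $2$ and $4$, and
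\begin{equation}
M=M_k=\frac{2+o(1)}{(d-1)!}\left(\frac R{L_*}\right)^{d-1}.
\end{equation}
Contact interactions are regulated by keeping $l\leq bk$, with any fixed $b\geq2$. The entropy will not depend on $b$. The letters $c,C$ denote positive constants that depend only on $d$ and $b$. For an operator, $|\hat O|^2$ means $\hat O^\dagger\hat O$.

The stabilized Hamiltonian of \cite{Area}, tuned to be critical for $N$ particles, is
\begin{equation}\label{Hc}
\hat H_c=\int\Big\{\hat\psi^\dagger T\hat\psi-\frac3{2N}|\hat\psi\,T\hat\psi|^2+\frac1{2N}|\hat\psi\,T^2\hat\psi|^2\Big\}.
\end{equation}
Its double-scaling limit is
\begin{equation}\label{H0}
\hat H_0=\sum_l\tfrac12\,t_l(t_l-1)^2(t_l+2)\,\hat n_l .
\end{equation}

Some completion of (\ref{Hc}) is needed for our purpose. The kernel of $\hat H_0$ is infinite-dimensional. Moreover, at finite $N$ the condensate is far above the ground state. To see this, let $Y\propto(x_1+ix_2)^k$ be the normalized highest-weight harmonic, and put $c_k=\int|Y|^4>1$. The state with all quanta in $Y$ has mean energy $N-(N-1)c_k$, which is negative and extensive.

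Define the local fields
\begin{align}
\hat\chi&=T\hat\psi,\qquad \hat\zeta=T(1-T)\hat\psi,\nonumber\\
\hat Q&=T(1-T)\big[\hat\chi^2\big]-\mu\,(\tau-T)\big[(\hat\psi-\hat\chi)\,\hat\zeta\big].\label{Q}
\end{align}
Our Hamiltonian is
\begin{equation}\label{H}
\hat H=\hat H_c+u\,\hat U+\lambda\int|\hat Q|^2+(\lambda-1)\int|\hat\zeta|^2,
\qquad
\hat U=\sum_{i,j}\int|\nabla_i\hat\psi\,\nabla_j\hat\psi|^2 ,
\end{equation}
with $u,\mu>0$ and $\lambda\geq1$. It conserves particle number and is $SO(d+1)$ invariant. It is at most quartic, and the number of derivatives does not depend on $k$. The coupling $u$ will vanish as $N^{-1/2}$. The last term stiffens the non-critical modes and is absent for $\lambda=1$.

The idea behind (\ref{Q}) is as follows. Two critical quanta source the first term of $\hat Q$ in levels $l\leq2k$. In the condensate $\hat\psi-\hat\chi\approx\sqrt N$, so a tiny admixture of non-critical modes in the second term cancels this source. The cancellation fails only for $l=2k$, where $\tau-T$ vanishes. One therefore expects the critical quanta to feel only
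\begin{equation}\label{W}
\hat W=\int\big|\Pi_{2k}\hat\psi_k^2\big|^2 .
\end{equation}
Section~V proves that the low spectrum is indeed governed by the kernel of $\hat W$.

Let us examine $\hat W$ on the Fock space of level $k$. The representation of level $2k$ occurs once in the tensor square of level $k$, and it is generated by $Y\otimes Y$. Let $P$ be the projector onto it. Since $Y^2$ is a harmonic of level $2k$, Schur's lemma gives $\hat W=c_k\sum_{i\neq j}P_{ij}$. Let $\hat n_g$ be the occupation number of the mode obtained from $Y$ by a rotation $g$. Schur's lemma also gives
\begin{equation}\label{coh}
\hat W=c_kM_{2k}\int dg\;\hat n_g(\hat n_g-1),\qquad \int dg\;\hat n_g=\frac{\hat n_k}M .
\end{equation}
Using $\int dg\,(\hat n_g-\hat n_k/M)^2\geq0$ and $c_kM_{2k}\geq M$, we find
\begin{equation}\label{Wlow}
\hat W\geq\frac{n_k(n_k-M)}M\qquad\text{for } n_k\geq M .
\end{equation}
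A zero mode of $\hat W$ thus contains at most $M$ quanta, and
\begin{equation}
D=\dim\ker\hat W
\end{equation}
is finite. Let $\gamma$ be the largest number such that $\hat W\geq\gamma\hat n_k^2$ on the orthogonal complement of the kernel. It depends only on $d$ and $k$. It is positive, because (\ref{Wlow}) covers $n_k\geq2M$ and the remaining space is finite-dimensional.

The number $D$ is extremal. Consider any interaction $\sum_{i\neq j}v_{ij}$ on level $k$ with a rotation-invariant pair operator $v\geq0$. The range of $P$ is an eigenspace of $v$, or part of one. If the eigenvalue is zero, then $Y^{\otimes n}$ has zero energy for all $n$. If it is positive, $v$ dominates a multiple of $P$, and every zero-energy state lies in $\ker\hat W$.

\emph{Hence a spherically symmetric two-body repulsion among the critical quanta leaves either infinitely many zero-energy states or at most $D$.}

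We can now state the result. Put $\kappa=k^d$ for $d\geq3$ and $\kappa=k^2\ln k$ for $d=2$. Define
\begin{align}
\eta&=M\sqrt{\kappa/N}, & u&=u_0\,\eta/M^2,\nonumber\\
w&=C_0\Big(\eta M+\frac{\lambda k^{6d-3}}{\mu^2N}\Big), & G&=\frac{c_0}{k^2}\min\Big\{1,\frac{\lambda\gamma}{k^d}\Big\}.\label{par}
\end{align}

\emph{There are positive constants $u_0,c_0,C_0$, depending only on $d$ and $b$, such that whenever $w<G$ the eigenvalues $E_1\leq E_2\leq\dots$ of $\hat H$ on the full $N$-particle space satisfy}
\begin{equation}\label{band}
-w\leq E_1\leq\dots\leq E_D\leq w,\qquad E_{D+1}\geq G .
\end{equation}
\emph{As $k\to\infty$, the entropy of this band is}
\begin{equation}\label{area}
S=\ln D=\big(\sigma_d+o(1)\big)M=\frac{2\sigma_d+o(1)}{(d-1)!}\left(\frac R{L_*}\right)^{d-1},
\end{equation}
\emph{where $\sigma_d$ depends only on $d$ and $2^{1-d}\ln2\leq\sigma_d<\ln2$. For $d=2,3$,}
\begin{equation}\label{sigma}
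e^{-\sigma_2}+e^{-2\sigma_2}=1,\qquad e^{-\sigma_3}+e^{-4\sigma_3}=1 .
\end{equation}

For any fixed $k,\lambda,\mu$, the condition $w<G$ holds for all large $N$. In the double-scaling limit $w\to0$, and the ground state becomes exactly $D$-fold degenerate.

To obtain a polynomial threshold, take $\lambda=\max\{1,k^d/\gamma\}$ and $\mu^2=\lambda k^d$. Then $G=c_0k^{-2}$ is of the order of the unit gap, and
\begin{equation}
w/G\leq C\sqrt{k^{4d}\kappa/N}\qquad\text{for }N\geq k^{4d}\kappa .
\end{equation}
This gives the threshold quoted in the Introduction.

\section{Counting of micro-states}

Here we prove (\ref{area}). Map an $n$-particle wave function $\Phi$ of level $k$ to
\begin{equation}
F(z_1,\dots,z_n)=\int\Phi(x_1,\dots,x_n)\prod_i(z_i\cdot x_i)^k ,
\end{equation}
where $z_i\in\mathbb C^{d+1}$ and $z_i\cdot z_i=0$. Up to factors, the functions $(z\cdot x)^k$ are exactly the rotations of $Y$, and they span level $k$. The map therefore identifies level $k$ with the $M$-dimensional space of degree-$k$ forms on the null cone. By (\ref{coh}), $\hat W\Phi=0$ if and only if $F$ vanishes at $z_1=z_2$.

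Put $p=d-1$. Write the cone as $z_+z_-=q(y)$, with $q$ a non-degenerate quadratic form in $y\in\mathbb C^p$, and set $z_+=1$. The one-particle space becomes
\begin{equation}\label{Vk}
V_k=\mathrm{span}\{q^jy^\beta:\ j+|\beta|\leq k\}.
\end{equation}

For any finite-dimensional space $V$ of functions, let $D(V)$ be the dimension, summed over $n\geq0$, of the symmetric elements of $V^{\otimes n}$ that vanish when two arguments coincide. It increases with $V$, and $D=D(V_k)$. If $e_\alpha$ is a basis of $V$, then by duality
\begin{equation}\label{dual}
D(V)=\dim\mathbb C[\xi_\alpha]/I ,
\end{equation}
where the ideal $I$ is generated by the components of $(\sum_\alpha\xi_\alpha e_\alpha)^2$. For a finite set $A\subset\mathbb Z^p$, we write $D[A]$ for the count when $V$ is spanned by the monomials $y^\alpha$, $\alpha\in A$. It is invariant under translations of $A$ and equals $2$ for a single point.

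Our tool is a cutting inequality. It uses the standard method of initial ideals, which was applied to such ideals in one and two variables in \cite{AS}.

\emph{Let an algebra of functions have a basis $e_\alpha$ indexed by a semigroup in $\mathbb Z^p$. Suppose that, for a linear function $h$, each product $e_\alpha e_\beta$ equals $e_{\alpha+\beta}$ plus terms of smaller $h$. Let $V_A$ be the span of the $e_\alpha$ with $\alpha$ in a finite set $A$. Split $A$ into $A_-=\{h\leq h_0\}$ and $A_+=\{h>h_0\}$. Then}
\begin{equation}\label{cut}
D(V_A)\leq D(V_{A_-})\,D[A_+].
\end{equation}

To prove this, raise $h_0$ slightly so that no point of $A$ has $h=h_0$. Give $\xi_\alpha$ the weight $\max\{h(\alpha)-h_0,0\}$. Replacing $I$ by the ideal $I'$ of lowest-weight parts of its elements does not change (\ref{dual}). Let $r_\delta$ be the coefficient of $e_\delta$ in $(\sum\xi_\alpha e_\alpha)^2$. The weight-zero parts of the $r_\delta$ are the relations of $V_{A_-}$, so these lie in $I'$.

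Now take $\delta\in A_++A_+$. A term $\xi_\alpha\xi_\beta$ of $r_\delta$ has weight at least $h(\alpha+\beta)-2h_0\geq h(\delta)-2h_0$. Both inequalities are equalities exactly when $\alpha,\beta\in A_+$ and $\alpha+\beta=\delta$. So $I'$ also contains the relations defining $D[A_+]$. The two families involve disjoint variables, which gives (\ref{cut}).

Taking $A_-$ empty gives $D(V_A)\leq D[A]$. For monomials every $h$ is allowed. Hence $\ln D[A]$ is subadditive under cuts by arbitrary hyperplanes, and $D[A]\leq2^{|A|}$.

Let $\square_L=\{0,\dots,L-1\}^p$ and define
\begin{equation}\label{inf}
\sigma_d=\inf_{L\geq1}L^{-p}\ln D[\square_L].
\end{equation}
For each subset of $\square_L$, take the square of the Slater determinant of its monomials. These functions are symmetric, vanish at coincident points, and have distinct leading monomials. Their exponents lie in $\square_{2L-1}$. Thus $D[\square_{2L}]\geq D[\square_{2L-1}]\geq2^{L^p}$, and $\sigma_d\geq2^{-p}\ln2$. Two adjacent points have $D=3<4$, so cutting $\square_2$ into such pairs gives $\sigma_d<\ln2$.

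Next let $A_k$ be the set of lattice points in the $k$-fold dilate of a fixed bounded convex polytope, possibly with some faces removed. We claim that
\begin{equation}\label{poly}
\ln D[A_k]=\sigma_d|A_k|+o(k^p).
\end{equation}
For the upper bound, fix $L$ and cut $A_k$ along a grid of spacing $L$. Only $O(k^{p-1})$ points lie in incomplete cubes, and each contributes at most $\ln2$. Let $k\to\infty$ and take the infimum over $L$.

For the lower bound, enclose the polytope in a cube with integer vertices. Cut the dilated cube successively along the facets of the dilated polytope. This leaves $A_k$ and finitely many other sets of the same type. By (\ref{inf}), $\ln D$ of the cube is at least $\sigma_d$ per point. The other pieces obey the upper bound just proved. Subadditivity now gives (\ref{poly}).

For $d=2$, the space $V_k$ consists of the polynomials of degree at most $2k$. For $d=3$ take $q=y_1y_2$. Then $V_k$ is spanned by the monomials of $\square_{k+1}$. In these cases (\ref{poly}) proves (\ref{area}).

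For $d\geq4$ take $q=y_1^2-y_2y_3+y_4^2+\dots+y_p^2$. The functions $q^jy^\beta$ with $\beta_1\in\{0,1\}$ form a basis of $\mathbb C[y]$. Label them by
\begin{equation}
\alpha=(\beta_1+2\beta_3,\ \beta_1+\beta_2+\beta_3,\ j,\ \beta_4,\dots,\beta_p).
\end{equation}
This is a bijection onto the semigroup $\{\alpha\in\mathbb Z_{\geq0}^p:\alpha_1\leq2\alpha_2\}$. Put $s(\alpha)=\alpha_2+\dots+\alpha_p=j+|\beta|$ and $h=s+\alpha_2/2k$. Products are reduced using $y_1^2=y_2y_3+q-y_4^2-\dots-y_p^2$. The term $y_2y_3$ has twice the label of $y_1$, and the other terms have smaller $h$. So (\ref{cut}) applies.

Let $A$ be the set of labels with $s+\alpha_3\leq2k$, and take $h_0=k+3/4$. Then $A_-=\{s\leq k\}$ and $V_{A_-}=V_k$. The space $V_A$ consists of all polynomials of degree at most $2k$, so it also has a monomial basis indexed by a simplex. We have
\begin{equation}
D(V_A)/D[A_+]\leq D(V_k)\leq D[A_-],
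\end{equation}
and (\ref{poly}) applies to the three outer quantities. Since $|A|-|A_+|=|A_-|=M$, both bounds equal $\exp(\sigma_dM+o(M))$. This proves (\ref{area}) for all $d$.

\section{$S_2$ and $S_3$ cases}

For $d=2$, a zero mode is $\prod_{i<j}(y_i-y_j)^2$ times a symmetric polynomial of degree at most $2k-2(n-1)$ in each variable. This is the quasihole count \cite{RR},
\begin{equation}
D=\sum_n\binom{2k+2-n}{n}=F_{2k+3},
\end{equation}
a Fibonacci number. Hence $\sigma_2=\ln\frac{1+\sqrt5}2$.

We turn to the physical dimension $d=3$, where $M=(k+1)^2$. Let $\sigma$ solve $e^{-\sigma}+e^{-4\sigma}=1$. We show that $\sigma_3=\sigma$.

The upper bound is a variant of the leading-term bounds of Cavey \cite{Cavey}. Call the two coordinates of particle $i$ $(x_i,y_i)$, and expand a zero mode as $F=\sum_ax^af_a(y)$. Filter the zero modes by the largest value of $\sum_ia_i^2$ that occurs. Each graded piece is determined by the $f_a$ that attain this value, with $a$ taken up to permutations.

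For such an $a$, suppose that $|a_i-a_j|\leq1$. Set $x_i=x_j$ and $y_i=y_j$ in $F$, and extract the monomial in $x$ that comes from $x^a$. Apart from transposition, any other splitting of $a_i+a_j$ has a larger sum of squares and is absent. The transposed term contributes the same as $f_a$. So $f_a$ vanishes at $y_i=y_j$. If $a_i=a_j$, symmetry makes this zero double.

Let $m_r$ particles have $a_i=r$, for $r=0,\dots,k$, and put $m_{-1}=m_{k+1}=0$. Dividing out the zeros leaves a polynomial that is symmetric within each group. Its degree in each variable of group $r$ is at most
\begin{equation}
\ell_r=k+2-2m_r-m_{r-1}-m_{r+1}.
\end{equation}
Occupied groups need $\ell_r\geq0$. Thus $m_r\leq k/2+1$, and then $\ell_r\geq0$ for the empty groups too. The number of independent $f_a$ is at most
\begin{equation}
\prod_r\binom{\ell_r+m_r}{m_r}\leq\exp\Big(\sigma\sum_r(\ell_r+4m_r)\Big)\leq e^{\sigma(k+2)^2}.
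\end{equation}
The first step is the binomial theorem for $(e^{-\sigma}+e^{-4\sigma})^{\ell_r+m_r}=1$. The second uses $\sum_r(\ell_r+4m_r)=(k+1)(k+2)+m_0+m_k$. There are at most $(k+2)^{k+1}$ choices of the $m_r$, so $\sigma_3\leq\sigma$.

For the lower bound we use the freedom, given by (\ref{cut}) and (\ref{poly}), to count on a different complex surface. Let $X$ be a very general double cover of $\mathbb P^2$ branched along a sextic. It is a K3 surface whose Picard group is generated by a class $\mathcal L$ with $\mathcal L^2=2$. Choose coordinates in which $X$ is $y_3^2=f(y_1,y_2)$, where $f$ has no $y_1^6$ term and $y_1^5y_2$ has coefficient one. This only requires placing $(0:1:0)$ at a transversal intersection of the sextic with the line at infinity.

The space $V'=H^0(X,k\mathcal L)$ has the basis $y^\beta$ with $\beta_3\leq1$ and $\beta_1+\beta_2+3\beta_3\leq k$. Label $y_1,y_2,y_3$ by $(1,0),(1,2),(3,1)$, and take $h=\alpha_1-\alpha_2/4$. Distinct basis elements get distinct labels, and $y_1^5y_2$ is the unique term of $f$ with largest $h$. So (\ref{cut}) applies. All labels lie in the triangle $0\leq\alpha_2\leq2\alpha_1\leq2k$, of area $k^2$. Therefore
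\begin{equation}\label{K3up}
\ln D(V')\leq\sigma_3k^2+o(k^2).
\end{equation}

The $n$-particle zero modes in $V'$ are the sections of $k\tilde{\mathcal L}-2B$ on the Hilbert scheme $X^{[n]}$. Here $\tilde{\mathcal L}$ is induced by $\mathcal L$, and $2B$ is the divisor of coincident points. This class has Beauville--Bogomolov square $q_{BB}=2k^2-8(n-1)$. We use three known results.

(i) If $n-1=r^2$ for a positive integer $r$, the movable cone of $X^{[n]}$ is spanned by $\tilde{\mathcal L}$ and $r\tilde{\mathcal L}-B$ (\cite{BM}, Proposition 13.1(a)).

(ii) A class in the interior of this cone is big and nef on a birational hyperk\"ahler model (\cite{BM}, Theorem 1.2). That model is isomorphic to $X^{[n]}$ in codimension one and deformation equivalent to it \cite{Huy}.

(iii) On such a manifold, a line bundle has Euler characteristic $\binom{q_{BB}/2+n+1}{n}$ \cite{EGL}.

By Kawamata--Viehweg vanishing, it follows that
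\begin{equation}
D(V')\geq\binom{k^2-3n+5}{n}\qquad\text{for } n=r^2+1,\quad 2r<k .
\end{equation}
Choose $r$ so that $n/k^2\to\nu=1/(e^{4\sigma}+3)$. This is allowed because $\nu<1/4$. The ratio of the two entries of the binomial coefficient tends to $e^{-4\sigma}$, and one minus this ratio tends to $e^{-\sigma}$. By Stirling's formula its logarithm is $[4\sigma\nu+\sigma(1-4\nu)+o(1)]k^2=(\sigma+o(1))k^2$. Comparison with (\ref{K3up}) gives $\sigma_3\geq\sigma$.

This proves (\ref{sigma}), with $\sigma_3\approx0.322$. Since (\ref{inf}) is an infimum, we have obtained for every $k$
\begin{equation}\label{S3}
\sigma_3(k+1)^2\leq S\leq\sigma_3(k+2)^2+(k+1)\ln(k+2).
\end{equation}
The equation for $\sigma_3$ is that of exclusion statistics \cite{Hal91} in which each quantum removes four modes.

\section{Bounds on the Hamiltonian}

We now prove (\ref{band}). For $C_0/c_0$ large, $w<G$ implies $\eta\leq1$ and $N\geq2M$. Write
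\begin{equation}
\hat n=N-\hat n_0,\qquad \hat n'=\hat n-\hat n_k,\qquad \hat n_>=\sum_{l>k}\hat n_l,\qquad \hat K=\sum_lt_l\hat n_l .
\end{equation}
The regulator gives $t_l\leq C$ and $\sum_lM_l\leq Ck^d$. We also have $\sum_{l\geq1}M_l/t_l\leq C\kappa$, $\hat K\leq C\hat n$ and $\hat n\leq C\kappa\hat K$.

We need one estimate for quartic terms. Let $f,f'$ be real functions of the level, and let $v_l>0$ on the support of $f$. Then
\begin{equation}\label{pair}
\int|(f\hat\psi)(f'\hat\psi)|^2\leq\Big(\sum_l\frac{M_lf_l^2}{v_l}\Big)\Big(\sum_lv_l\hat n_l\Big)\Big(\sum_lf_l'^2\hat n_l\Big),
\end{equation}
where the first two sums run over that support. Indeed, by the Cauchy--Schwarz inequality $|f\hat\psi|^2$ is bounded at each point by the product of the first two brackets. Insert this between $(f'\hat\psi)^\dagger$ and $f'\hat\psi$, integrate, and use $\hat a_\alpha^\dagger\hat n_l\hat a_\alpha\leq\hat n_l\,\hat a_\alpha^\dagger\hat a_\alpha$.

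The same argument, with $\sum_{\alpha\in l}|\nabla Y_\alpha|^2=M_lt_l$, gives
\begin{equation}\label{Uup}
\hat U\leq Ck^d\hat n^2,\qquad \langle\hat U\rangle\leq M\langle\hat n_k^2\rangle\quad\text{on states with }n'=0 .
\end{equation}

\emph{The attraction.} Write $\hat\psi=\hat a_0+\hat\varphi$. For $j=1,2$ we have $\hat\psi T^j\hat\psi=\hat a_0T^j\hat\varphi+\hat\varphi T^j\hat\varphi$. The integrated square of the first term is $(N-\hat n)\sum_lt_l^{2j}\hat n_l$. Its part proportional to $N$ combines with the kinetic term to give $\hat H_0$, and the other part has size at most $C\kappa\hat K^2$. The integrated square of the second term is at most $C\kappa\hat K^2$, by (\ref{pair}) with $v_l=t_l$. The cross term is bounded by $\eta$ times the first square plus $\eta^{-1}$ times the second. Since $\kappa/(\eta N)=\eta/M^2$,
\begin{equation}\label{err}
\pm(\hat H_c-\hat H_0)\leq C_1\eta\,\big(\hat K+\hat K^2/M^2\big)
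\end{equation}
on the whole $N$-particle space.

\emph{Stability.} Let $\hat\rho=\sum_i|\nabla_i\hat\psi|^2$, so that $\int\hat\rho=\hat K$. By isotropy, at coincident points $[\nabla_i\hat\psi,\nabla_j\hat\psi^\dagger]=\delta_{ij}\,\mathrm{tr}\,T/d$. Normal ordering and $\int(\hat\rho-\hat K)^2\geq0$ give
\begin{equation}\label{Ulow}
\hat U=\int\hat\rho^2-\frac{\mathrm{tr}\,T}d\hat K\geq\hat K^2-Ck^d\hat K .
\end{equation}
We fix $u_0=C_1$. As $k^d\leq CM^2$, we obtain
\begin{equation}\label{stab}
\hat H_c+u\hat U\geq\hat H_0-C\eta\hat K .
\end{equation}
Also $t_l\geq ck^{-2}$ for $l\neq0$, and $|t_l-1|\geq c/k$ for $l\neq k$. Treating $t_l\leq\frac12$ and $t_l>\frac12$ separately gives $\hat H_0\geq ck^{-2}\hat n'$. Similarly $\int|\hat\zeta|^2\geq ck^{-2}\hat n_>$. Hence
\begin{equation}\label{gaps}
\hat H_0+(\lambda-1)\int|\hat\zeta|^2\geq ck^{-2}\big(\hat n'+\lambda\hat n_>\big).
\end{equation}

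\emph{Lower bound.} The term proportional to $\mu$ has no component in level $2k$, so $\Pi_{2k}\hat Q=\tau(1-\tau)\Pi_{2k}\hat\chi^2$ exactly. Therefore
\begin{equation}
\int|\hat Q|^2\geq\hat A\equiv\int|\Pi_{2k}\hat\chi^2|^2 .
\end{equation}
Split $\hat\chi=\hat\chi_\leq+\hat\chi_>$ into levels $l\leq k$ and $l>k$. Two levels $l,l'\leq k$ can produce level $2k$ only if both equal $k$. Thus
\begin{equation}
\Pi_{2k}\hat\chi^2=\Pi_{2k}\hat\psi_k^2+\Pi_{2k}\big[(\hat\chi+\hat\chi_\leq)\hat\chi_>\big],
\end{equation}
and (\ref{pair}) with $v_l=1$ gives $\hat A\geq\frac12\hat W-Ck^d\hat n\hat n_>$.

The operator $\hat A$ is non-negative and commutes with $\hat n$. So $\lambda\hat A\geq\theta\hat A/\hat n$ for $0<\theta\leq\lambda$, where quotients are defined as zero for $n=0$. Take $\theta=c\lambda k^{-d-2}$, with $c$ so small that (\ref{gaps}) absorbs the error $C\theta k^d\hat n_>$. Altogether,
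\begin{equation}\label{low}
\hat H\geq\hat H_-\equiv ck^{-2}\hat n'+c\lambda k^{-d-2}\,\frac{\hat W}{\hat n}-C\eta\hat n .
\end{equation}

The operators $\hat n',\hat n_k,\hat W$ commute. Let $\mathcal Z$ be the subspace with $n'=0$ and $W=0$. It has dimension $D$, since the condensate takes up the remaining particles. There are three cases.

On $\mathcal Z$ we have $n\leq M$, so $H_-\geq-C\eta M$.

If $W=0$ and $n'\geq1$, then $n\leq M+n'$, so $H_-\geq(ck^{-2}-C\eta)n'-C\eta M$.

If $W\neq0$, then $W\geq\gamma n_k^2$. One of $n'$ and $n_k$ is at least $n/2$, so $H_-\geq\big(ck^{-2}\min\{1,\lambda\gamma k^{-d}\}-C\eta\big)n$.

Choose $c_0$ small and $C_0$ large. Then $w<G$ implies $\hat H_-\geq-w$ on $\mathcal Z$ and $\hat H_-\geq G$ on its complement. The min-max principle gives $E_1\geq-w$ and $E_{D+1}\geq G$.

\emph{Upper bound.} Let $\Phi\in\mathcal Z$ be normalized. Put $\hat B_\alpha=\int Y_\alpha\hat\psi_k^2$, and let $t_\alpha$ be the eigenvalue of $T$ on $Y_\alpha$. The screening cloud of $\Phi$ is the $N$-particle state
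\begin{equation}\label{cloud}
\Phi'={\sum_\alpha}'\frac1{\mu(\tau-t_\alpha)}\;\hat a_\alpha^\dagger\,\hat a_0^\dagger(\hat n_0+1)^{-1}\hat B_\alpha\Phi ,
\end{equation}
where the sum runs over the levels $0<l<2k$ with $l\neq k$. Its terms are orthogonal. We have $\tau-t_\alpha\geq c/k$ and $n_0\geq N/2$, and (\ref{pair}) gives $\sum_\alpha\|\hat B_\alpha\Phi\|^2\leq M^3$. Hence
\begin{equation}\label{norm}
\|\Phi'\|^2\leq\frac{Ck^2M^3}{\mu^2N}.
\end{equation}

Since $\hat\zeta\Phi=0$ and $\hat W\Phi=0$,
\begin{equation}
\hat Q\Phi={\sum_\alpha}'t_\alpha(1-t_\alpha)Y_\alpha\hat B_\alpha\Phi .
\end{equation}
The state $\Phi'$ has $n'=1$, and $\hat\psi-\hat\chi$ contains no mode of level $k$. So $(\hat\psi-\hat\chi)\hat\zeta\Phi'=\hat a_0\hat\zeta\Phi'$. Using $\hat a_0\hat a_0^\dagger=\hat n_0+1$, we see that the second term of (\ref{Q}), acting on $\Phi'$, equals $-\hat Q\Phi$. For $\Psi=\Phi+\Phi'$ this leaves
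\begin{equation}
\hat Q\Psi=T(1-T)\big[\hat\chi^2\big]\Phi' .
\end{equation}

Both $\Phi$ and $\Phi'$ have $n\leq M$. The estimates (\ref{pair})--(\ref{err}) now give, in the state $\Psi$,
\begin{align}
\Big\langle\lambda\int|\hat Q|^2\Big\rangle&\leq C\lambda k^dM^2\|\Phi'\|^2,&
\Big\langle\hat H_0+(\lambda-1)\int|\hat\zeta|^2\Big\rangle&\leq C\lambda\|\Phi'\|^2,\nonumber\\
\langle\hat H_c-\hat H_0\rangle&\leq C\eta M,&
\langle u\hat U\rangle&\leq2uM^3+Cuk^dM^2\|\Phi'\|^2 .
\end{align}
Here $uM^3=u_0\eta M$ and $u\leq u_0$. By (\ref{norm}), the sum is at most $w$ for $C_0$ large. The map $\Phi\mapsto\Psi$ is linear, and $\|\Psi\|\geq\|\Phi\|$ because $\Phi'\perp\mathcal Z$. We thus have a $D$-dimensional space on which the energy is at most $w$. Hence $E_D\leq w$, which completes the proof of (\ref{band}).

We add three consequences of these estimates.

First, by (\ref{low}) every normalized state in the band has probability at most $2w/G$ of lying outside $\mathcal Z$. The entropy is therefore carried by the critical modes.

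Second, an area law at polynomial $N$ holds even for $\lambda=\mu=1$, without reference to $\gamma$. For $N\geq Ck^{6d}\kappa$ with $C$ large, $w$ is an arbitrarily small multiple of $k^{-d-2}$. For $n_k\geq2M$, (\ref{Wlow}) gives $W\geq n_k^2/2M$. Then (\ref{low}) gives $H_-\geq ck^{-d-2}$ unless $n'=0$ and $n_k\leq2M$. The number of eigenvalues below $ck^{-d-2}$ is therefore between $D$ and $\binom{3M}M\leq8^M$.

Third, criticality is essential. Keep all couplings fixed, but put only $\rho N$ particles on the sphere, with $\rho<1$. In (\ref{err}) and (\ref{stab}), $\hat H_0$ is replaced by $(1-\rho)\hat K+\rho\hat H_0$. Hence $\hat H\geq(1-\rho-C\eta)\hat K$. The pure condensate has zero energy. For $1-\rho>C\eta$ it is the unique ground state.

\section{Summary of the mechanism}

The area law now rests on three effects. The first two are those of \cite{Area}: the condensate closes the gap of one level, and spherical symmetry gives that level $\sim R^{d-1}$ modes.

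The third effect limits the number of states per mode. A rotated highest-weight harmonic describes a quantum circling an oriented great circle. The condensate screens the repulsion $|\hat Q|^2$ in every channel except the second harmonic. By (\ref{coh}), what remains penalizes two quanta on the same oriented great circle.

\emph{The condensate that makes the modes gapless also gives them an exclusion principle.}

This exclusion makes the number of micro-states finite and leaves a positive entropy per mode. Among spherically symmetric two-body repulsions, none with a finite count leaves more states.

\section{Discussion}

We have shown that a single bosonic field with local quartic interactions can have an isolated lowest band whose entropy obeys the area law. Compared with \cite{Area,Burden}, the micro-states are exact eigenstates at finite $N$ and include the ground state. Their number is bounded from above as well as from below, and the coefficient of the area is determined by the Hamiltonian. Within the range $w<G$ the entropy is independent of $N,\lambda,\mu$ and the regulator.

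The result also bears on the customary value $M\ln2$. Since $\sigma_d<\ln2$, for large $k$ no spherically symmetric two-body repulsion on the critical level has $2^M$ zero-energy states. In three dimensions the largest finite entropy is asymptotically $\sigma_3(R/L_*)^2$, and our model attains it.

The result has limits. It concerns the completed Hamiltonian (\ref{H}) with a short-distance regulator, and it requires the tuning $\tau=t_{2k}$ in addition to criticality. We have not estimated $\gamma$, so we do not know how fast $\lambda$ and $\mu$ must grow with $k$ to keep a gap of the unit size. The power $k^{5d}$ is sufficient, but we do not claim that it is optimal. For $d\geq4$ we have the formula (\ref{inf}) for the coefficient, but no closed form.

None of this shows that black holes work in this way. It does suggest a question for the picture of \cite{DG}: which interaction limits the occupation of the gapless modes of a black hole? In the present model, that interaction fixes the number in front of the area.

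\begin{thebibliography}{99}

\bibitem{Bek} J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).

\bibitem{Hol} G.~'t~Hooft, arXiv:gr-qc/9310026; L.~Susskind, J. Math. Phys. \textbf{36}, 6377 (1995).

\bibitem{DG} G.~Dvali and C.~Gomez, \emph{Black holes as critical point of quantum phase transition}, arXiv:1207.4059.

\bibitem{Area} G.~Dvali, \emph{Area law micro-state entropy from criticality and spherical symmetry}, arXiv:1712.02233.

\bibitem{Class} G.~Dvali, \emph{Classicalization clearly: quantum transition into states of maximal memory storage capacity}, arXiv:1804.06154.

\bibitem{Meta} G.~Dvali, L.~Eisemann, M.~Michel and S.~Zell, \emph{Black hole metamorphosis and stabilization by memory burden}, arXiv:2006.00011.

\bibitem{Recent} G.~Dvali, M.~Zantedeschi and S.~Zell, \emph{Black hole memory burden and its signatures in gravitational waves from mergers}, arXiv:2607.03560.

\bibitem{Burden} G.~Dvali, \emph{A microscopic model of holography: survival by the burden of memory}, arXiv:1810.02336.

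\bibitem{Sat} G.~Dvali, \emph{Entropy bound and unitarity of scattering amplitudes}, arXiv:2003.05546.

\bibitem{Fracton} S.~Vijay, J.~Haah and L.~Fu, Phys. Rev. B \textbf{94}, 235157 (2016).

\bibitem{Hal83} F.~D.~M.~Haldane, Phys. Rev. Lett. \textbf{51}, 605 (1983).

\bibitem{RR} N.~Read and E.~Rezayi, Phys. Rev. B \textbf{54}, 16864 (1996), arXiv:cond-mat/9609079.

\bibitem{WKD} J.~Wang, S.~Klevtsov and M.~R.~Douglas, \emph{Fractional quantum Hall states on $\mathbb{CP}^2$ space}, arXiv:2109.11522.

\bibitem{NW} C.~Nayak and F.~Wilczek, Nucl. Phys. B \textbf{479}, 529 (1996), arXiv:cond-mat/9605145.

\bibitem{AS} R.~Ait El Manssour and A.-L.~Sattelberger, \emph{Combinatorial differential algebra of $x^p$}, arXiv:2102.03182.

\bibitem{Cavey} I.~Cavey, \emph{Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces}, preprint (2022).

\bibitem{BM} A.~Bayer and E.~Macr\`i, Invent. Math. \textbf{198}, 505 (2014), arXiv:1301.6968.

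\bibitem{Huy} D.~Huybrechts, Invent. Math. \textbf{135}, 63 (1999).

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, J. Algebraic Geom. \textbf{10}, 81 (2001).

\bibitem{Hal91} F.~D.~M.~Haldane, Phys. Rev. Lett. \textbf{67}, 937 (1991).

\end{thebibliography}

\end{document}
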